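\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{R_{\mathrm{dis}}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A short proof of the estimates for discrete Riesz transforms]
{A short proof of the optimal $\ell^p$ and $\ell^{1,\infty}$ estimates
for the discrete Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rd^{(k)}$ be convolution on $\Z^d$ with $c_dm_k/|m|^{d+1}$, where
$c_d=\Gamma(\frac{d+1}{2})/\pi^{(d+1)/2}$. Shao, Tang and Xu proved that for
each $1<p<\infty$ its norm on $\ell^p(\Z^d)$ is
\[
2c_d\Bigl(1+\frac{(\sqrt2+o(1))d}{2^{d/2}}\Bigr),\qquad d\to\infty .
\]
We give a short proof of their theorems, including the bounds that hold in every
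dimension $d\ge2$ and the weak type estimate. The upper bounds come from the fact
that a ball of radius $\sqrt d$ has volume at most $5^d$. The lower bounds come
from one test function, which also shows that the weak type $(1,1)$ norm obeys
the same asymptotic formula.
\end{abstract}
\maketitle

\section{Introduction}

For $d\ge2$ and $1\le k\le d$, the $k$-th Riesz transform on $\R^d$ is the
singular integral
\[
R^{(k)}F(x)=\mathrm{p.v.}\ c_d\int_{\R^d}\frac{y_k}{|y|^{d+1}}F(x-y)\,dy,
\qquad c_d=\frac{\Gamma(\frac{d+1}{2})}{\pi^{(d+1)/2}} .
\]
By Plancherel's theorem it is a contraction on $L^2$. More generally, Iwaniec and
Martin \cite{IM} (see also \cite{BW}) showed that for $1<p<\infty$
\begin{equation}\label{strong}
\|R^{(k)}\|_{L^p\to L^p}=\cot\Bigl(\frac{\pi}{2p^*}\Bigr),
\qquad p^*=\max\Bigl\{p,\frac p{p-1}\Bigr\}.
\end{equation}
At $p=1$, the Calder\'on--Zygmund decomposition \cite{CZ} gives an absolute
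constant $A$ such that
\begin{equation}\label{weak}
\lambda\,\bigl|\{|R^{(k)}F|>\lambda\}\bigr|\le A^d\,\|F\|_{L^1},\qquad\lambda>0 .
\end{equation}
Janakiraman \cite{Ja} proved \eqref{weak} with $C\log d$ in place of $A^d$, and
Ouyang, Spector and Stockdale \cite{OSS} recently removed the dependence on $d$.
The exponential bound will be enough here.

The subject of this paper is the lattice version
\[
\Rd^{(k)}f(n)=c_d\sum_{m\in\Z^d\setminus\{0\}}\frac{m_k}{|m|^{d+1}}f(n-m),
\qquad n\in\Z^d .
\]
Its one-dimensional analogue, the discrete Hilbert transform, has $\ell^p$ norm
$\cot(\frac{\pi}{2p^*})$ by a theorem of Ba\~nuelos and Kwa\'snicki \cite{BK}.
Ba\~nuelos, Kim and Kwa\'snicki \cite{BKK} placed the norm of $\Rd^{(k)}$ between
$\cot(\frac{\pi}{2p^*})$ and $\cot(\frac{\pi}{2p^*})+C_d$, and conjectured that
it equals the first number. Shao, Tang and Xu \cite{STX} disproved this and found
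the first two terms of the norm as $d\to\infty$. Tang and Xu \cite{TX} then
applied the same method to second-order transforms.

We give a simpler proof of both theorems of \cite{STX}. To state them, put
\[
L_d=1+\frac{\sqrt2\,(d-1)}{2^{d/2}}-\frac1{3^d}-\frac{6(d-1)}{10^{(d+1)/2}} .
\]
For $d\ge2$ the two subtracted terms add up to at most
$(\frac29+\frac25)(d-1)2^{-d/2}$, so $L_d>1$.

\begin{theorem}\label{thm2}
There is an absolute constant $\alpha>0$ such that, for all $d\ge2$ and
$1\le k\le d$,
\[
2c_dL_d\le\|\Rd^{(k)}\|_{\ell^2\to\ell^2}
\le2c_d\Bigl(1+\frac{\alpha d}{2^{d/2}}\Bigr).
\]
As $d\to\infty$, this norm equals
\begin{equation}\label{asymp}
2c_d\Bigl(1+\frac{(\sqrt2+o(1))d}{2^{d/2}}\Bigr).
\end{equation}
\end{theorem}

The second theorem covers the other exponents and the endpoint. We write
$\|g\|_{\ell^{1,\infty}}=\sup_{\lambda>0}\lambda\,\#\{|g|>\lambda\}$.

\begin{theorem}\label{thmp}
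There are absolute constants $\beta,\gamma>0$ such that, for all $d\ge2$,
$1\le k\le d$ and $1<p<\infty$,
\[
2c_d<2c_dL_d\le\|\Rd^{(k)}\|_{\ell^1\to\ell^{1,\infty}}
\le2c_d\Bigl(1+\frac{\beta d}{2^{d/2}}\Bigr)
\]
and
\[
2c_dL_d\le\|\Rd^{(k)}\|_{\ell^p\to\ell^p}
\le\cot\Bigl(\frac{\pi}{2p^*}\Bigr)+2c_d\Bigl(1+\frac{\gamma d}{2^{d/2}}\Bigr).
\]
As $d\to\infty$ with $p$ fixed, both norms are given by \eqref{asymp}.
\end{theorem}

\begin{remark}
The lower bound proved in \cite{STX} for the weak type norm is $2c_d$. The bound
$2c_dL_d$ shows that the second term of their upper estimate is sharp. The rest
of Theorems \ref{thm2} and \ref{thmp} is due to \cite{STX}. Our constants
$\alpha,\beta,\gamma$ are effective but very large.
\end{remark}

The proof rests on the growth of $c_d$, which is so fast that an error of size
$C^d$ does not affect \eqref{asymp}. For the upper bounds we compare $\Rd^{(k)}$
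with $R^{(k)}$ acting on step functions. This device goes back to M.~Riesz
\cite{R} and is also used in \cite{CZ,BKK,STX}. In \cite{STX} the error kernel is
cut at radius $d^2$, and the lattice sum inside that radius is estimated through
theta functions and Poisson summation. We cut at radius $\sqrt d$. The mean value
theorem then loses a factor $2^{d+1}$ outside the ball, which is harmless. In
return the ball has volume at most $5^d$, so the lattice points with $|m|\ge10$,
where the kernel is at most $10^{-d}c_d$, can be discarded. Only polynomially many
points remain, and the nearest ones give \eqref{asymp}.

For the lower bounds we apply the operator to the sign pattern $+,+,-,-,\dots$ on
a long box, and estimate the result pointwise. This treats all the norms at once
and needs neither the Fourier multiplier of $\Rd^{(k)}$ nor interpolation. The
pattern corresponds to the frequency $(\frac14,0,\dots,0)$ chosen in
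\cite[Section 2.2]{STX}. We also take from there the use of the Gamma integral to
reduce to the positivity of one theta series, which we read off from a classical
identity of Jacobi.

Section 2 contains the two main lemmas and the proof of Theorem \ref{thm2}.
Theorem \ref{thmp} is deduced from the same lemmas in Section 3. The Appendix
treats an alternating series needed for the lower bound.

\section{The $\ell^2$ estimate}

By symmetry we take $k=1$, and we drop the superscript. Let
$K(x)=c_dx_1/|x|^{d+1}$ for $x\ne0$ and $K(0)=0$, so that $\Rd f=K*f$ on $\Z^d$.
All $O$-terms are uniform in $d\ge2$. Since
$|\mathbb S^{d-1}|=2\pi^{d/2}/\Gamma(\frac d2)$, Stirling's formula gives, for
every fixed $a>0$,
\begin{equation}\label{stirling}
a^d=O(2^{-d}c_d)\qquad\text{and}\qquad a^d\,|\mathbb S^{d-1}|=O(2^{-d}).
\end{equation}
It suffices to prove the upper bounds for finitely supported $f$. Indeed,
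$K\in\ell^q(\Z^d)$ for $1<q\le\infty$. So if $f_j\to f$ in $\ell^p$ with
$1\le p<\infty$, then $\Rd f_j\to\Rd f$ pointwise, and Fatou's lemma applies.

\subsection{Upper bound}
Let $Q=[-\frac12,\frac12)^d$. For $x\in\R^d$, let $[x]$ be the lattice point with
$x\in[x]+Q$, and define
\[
E(x)=K([x])-R\one_Q(x).
\]
Given a finitely supported $f$, put $F(x)=f([x])=\sum_mf(m)\one_Q(x-m)$. Then
$\|F\|_{L^p}=\|f\|_{\ell^p}$, and for almost every $x$
\begin{equation}\label{compare}
(\Rd f)([x])=RF(x)+\sum_{m\in\Z^d}f(m)E(x-m).
\end{equation}
Integration over $n+Q$ gives
\[
\Rd f(n)=\int_{n+Q}RF\,dx+(h*f)(n),\qquad h(n)=\int_{n+Q}E\,dx .
\]
We apply Jensen's inequality to the first term and Young's inequality to the
second. Since $\|h\|_{\ell^1}\le\|E\|_{L^1}$, we obtain
\begin{equation}\label{transfer}
\|\Rd\|_{\ell^p\to\ell^p}\le\|R\|_{L^p\to L^p}+\|E\|_{L^1},\qquad1<p<\infty .
\end{equation}

\begin{lemma}\label{error}
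With an absolute implied constant,
\[
\|E\|_{L^1(\R^d)}\le
2c_d\Bigl(1+\frac{\sqrt2\,(d-1)}{2^{d/2}}+O\Bigl(\frac{d^2}{3^{d/2}}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The ball $B=\{|x|\le\sqrt d\}$ has volume
\[
|B|\le\int_{\R^d}e^{(d-|x|^2)/2}\,dx=(2\pi e)^{d/2}\le5^d .
\]

Suppose first that $x\notin B$. Then $E(x)=\int_Q\bigl(K([x])-K(x-y)\bigr)\,dy$.
Both $[x]$ and $x-y$ lie in the closed ball of radius $\sqrt d/2$ about $x$. On
that ball $|z|\ge|x|/2$ and $|\nabla K(z)|\le(d+2)c_d|z|^{-d-1}$. The mean value
theorem and \eqref{stirling} therefore give
\begin{align*}
\int_{\R^d\setminus B}|E|\,dx
&\le\sqrt d\,(d+2)2^{d+1}c_d\int_{|x|>\sqrt d}\frac{dx}{|x|^{d+1}}\\
&=(d+2)2^{d+1}c_d\,|\mathbb S^{d-1}|=O(2^{-d}c_d).
\end{align*}

On $B$ we estimate the two terms of $E$ separately. Since
$\|R\one_Q\|_{L^2}\le1$, the Cauchy--Schwarz inequality and \eqref{stirling} give
\[
\int_B|R\one_Q|\,dx\le|B|^{1/2}=O(2^{-d}c_d).
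\]
Since $|K(m)|\le c_d|m|^{-d}$ and each cube $m+Q$ has volume one,
\[
\int_B|K([x])|\,dx\le\sum_{|m|<10}|K(m)|+10^{-d}c_d|B|
\le\sum_{|m|<10}|K(m)|+2^{-d}c_d .
\]

It remains to count. The numbers of lattice points with $m_1\ne0$ and
$|m|^2=1,2,3$ are $2$, $4(d-1)$ and $4(d-1)(d-2)$ respectively, and all these
points have $|m_1|=1$. At every other lattice point $|K(m)|\le2^{-d}c_d$. If
$|m|<10$, then $\sum_j|m_j|\le|m|^2<100$, so $m$ is a sum of $100$ vectors from
$\{0,\pm e_1,\dots,\pm e_d\}$. There are thus at most $(2d+1)^{100}$ such points,
and
\[
\frac1{c_d}\sum_{|m|<10}|K(m)|\le
2+\frac{4(d-1)}{2^{(d+1)/2}}+\frac{4(d-1)(d-2)}{3^{(d+1)/2}}
+\frac{(2d+1)^{100}}{2^d}.
\]
The last two terms are $O(d^23^{-d/2})$ because $2>\sqrt3$. Adding the estimates
proves the lemma.
\end{proof}

Now take $p=2$ in \eqref{transfer}. Since $\|R\|_{L^2\to L^2}=1=O(2^{-d}c_d)$, the
bound of Lemma \ref{error} also holds for $\|\Rd\|_{\ell^2\to\ell^2}$. As
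$d^23^{-d/2}=o(d\,2^{-d/2})$, this proves the upper bound in Theorem \ref{thm2}
and the upper half of \eqref{asymp}.

\subsection{Lower bound}
Write $n=(n_1,n')\in\Z\times\Z^{d-1}$. Define $\sigma:\Z\to\{\pm1\}$ by
$\sigma(0)=\sigma(1)=1$ and $\sigma(j+2)=-\sigma(j)$. The difference
$\sigma(n_1-j)-\sigma(n_1+j)$ vanishes for even $j$, and equals
$2(-1)^l\sigma(n_1-1)$ for $j=2l+1$. Since $K$ is odd in its first variable, it
follows that for every $m'\in\Z^{d-1}$
\begin{equation}\label{row}
\sum_{j\in\Z}K(j,m')\,\sigma(n_1-j)=2c_d\,\sigma(n_1-1)\,\rho(|m'|),
\end{equation}
where
\begin{equation}\label{rho}
\rho(r)=\sum_{l=0}^\infty
\frac{(-1)^l(2l+1)}{\bigl((2l+1)^2+r^2\bigr)^{(d+1)/2}} .
\end{equation}
These series converge absolutely because $d\ge2$. Lemma \ref{series} in the
Appendix shows that $\rho>0$ and $\rho(0)+2(d-1)\rho(1)\ge L_d$.

For an integer $N\ge2$, consider the boxes
\begin{align*}
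P_N&=\{n\in\Z^d:\ |n_1|\le N^3,\ |n'|_\infty\le N\},\\
P_N'&=\{n\in\Z^d:\ |n_1|\le N^3-N^2,\ |n'|_\infty\le N-1\}.
\end{align*}

\begin{lemma}\label{test}
Let $f_N(n)=\sigma(n_1)\one_{P_N}(n)$ and
$\varepsilon_N=\bigl((2N+1)/N^2\bigr)^{d-1}$. Then
\[
|\Rd f_N(n)|\ge2c_d(L_d-\varepsilon_N)\qquad\text{for all }n\in P_N' .
\]
\end{lemma}

\begin{proof}
Fix $n\in P_N'$. We have
\[
\Rd f_N(n)=\sum_{m':\,|n'-m'|_\infty\le N}\ \ \sum_{j:\,|n_1-j|\le N^3}
K(j,m')\,\sigma(n_1-j).
\]
Extend each inner sum to all $j\in\Z$. The added terms have $|j|>N^2$ and
$|K(j,m')|\le c_d|j|^{-d}$, so the total changes by at most
\[
(2N+1)^{d-1}\cdot2c_d\sum_{j>N^2}j^{-d}\le2c_d\,\varepsilon_N .
\]
By \eqref{row} and the positivity of $\rho$, the extended sum has modulus
$2c_d\sum_{m'}\rho(|m'|)$. The range of $m'$ contains $0$ and its $2(d-1)$ nearest
neighbours, so this is at least
$2c_d\bigl(\rho(0)+2(d-1)\rho(1)\bigr)\ge2c_dL_d$.
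\end{proof}

Since $|f_N|=\one_{P_N}$, the lemma gives
\[
\|\Rd\|_{\ell^p\to\ell^p}\ge
2c_d(L_d-\varepsilon_N)\Bigl(\frac{\#P_N'}{\#P_N}\Bigr)^{1/p}.
\]
Let $N\to\infty$ with $d$ fixed. Then $\varepsilon_N\to0$ and $\#P_N'/\#P_N\to1$,
so
\begin{equation}\label{lower}
\|\Rd\|_{\ell^p\to\ell^p}\ge2c_dL_d,\qquad1<p<\infty .
\end{equation}
As $L_d=1+(\sqrt2+o(1))d\,2^{-d/2}$, the case $p=2$ finishes the proof of
Theorem~\ref{thm2}.

\section{The $\ell^{1,\infty}$ and $\ell^p$ estimates}

\subsection{The $\ell^{1,\infty}$ case}
By Lemma \ref{test},
\[
\|\Rd f_N\|_{\ell^{1,\infty}}\ge2c_d(L_d-\varepsilon_N)\,\#P_N',
\qquad\text{while}\qquad\|f_N\|_{\ell^1}=\#P_N .
\]
Letting $N\to\infty$ gives $\|\Rd\|_{\ell^1\to\ell^{1,\infty}}\ge2c_dL_d$.

For the upper bound, let $G(x)$ be the sum in \eqref{compare}, so that
$\|G\|_{L^1}\le\|E\|_{L^1}\|f\|_{\ell^1}$. As in \cite[Section 3.1]{STX}, we
divide the level $\lambda$ unevenly between the two terms. By \eqref{compare},
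\eqref{weak} and Chebyshev's inequality,
\begin{align*}
\lambda\,\#\{|\Rd f|>\lambda\}
&=\lambda\,\bigl|\{|RF+G|>\lambda\}\bigr|\\
&\le\lambda\,\bigl|\{|RF|>2^{-d}\lambda\}\bigr|
+\lambda\,\bigl|\{|G|>(1-2^{-d})\lambda\}\bigr|\\
&\le\Bigl((2A)^d+\frac{\|E\|_{L^1}}{1-2^{-d}}\Bigr)\|f\|_{\ell^1}.
\end{align*}
Since $\|E\|_{L^1}=O(c_d)$, it follows from \eqref{stirling} that
\[
\|\Rd\|_{\ell^1\to\ell^{1,\infty}}\le\|E\|_{L^1}+O(2^{-d}c_d).
\]
So the bound of Lemma \ref{error} holds for the weak type norm as well. This gives
the constant $\beta$ and, together with the lower bound, formula \eqref{asymp}.

\subsection{The $\ell^p$ case}
Combining \eqref{lower}, \eqref{transfer}, \eqref{strong} and Lemma \ref{error},
we get
\[
2c_dL_d\le\|\Rd\|_{\ell^p\to\ell^p}\le\cot\Bigl(\frac{\pi}{2p^*}\Bigr)
+2c_d\Bigl(1+\frac{\sqrt2\,(d-1)}{2^{d/2}}
+O\Bigl(\frac{d^2}{3^{d/2}}\Bigr)\Bigr).
\]
The implied constant does not depend on $p$, which gives the constant $\gamma$.
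For fixed $p$ the cotangent is $o(c_d\,d\,2^{-d/2})$ by \eqref{stirling}, and
\eqref{asymp} follows. Theorem \ref{thmp} is proved.

\section{Appendix}

We prove the two properties of the series \eqref{rho} used in Section 2.2.

\begin{lemma}\label{series}
Let $d\ge2$. Then $\rho(r)>0$ for all $r\ge0$, and
\[
\rho(0)+2(d-1)\rho(1)\ge L_d .
\]
\end{lemma}

\begin{proof}
Put $s=\frac{d+1}2$. Jacobi's identity \cite[Theorem 357]{HW} states that
\[
\sum_{l=0}^\infty(-1)^l(2l+1)q^{l(l+1)/2}=\prod_{n=1}^\infty(1-q^n)^3,
\qquad|q|<1 .
\]
Insert $u^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tu}\,dt$ into each term of
\eqref{rho}. The absolute convergence of \eqref{rho} allows us to exchange the sum
and the integral. Since $(2l+1)^2=1+4l(l+1)$, Jacobi's identity with $q=e^{-8t}$
yields
\[
\rho(r)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t(1+r^2)}
\prod_{n=1}^\infty\bigl(1-e^{-8nt}\bigr)^3\,dt>0 .
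\]

The derivative of $x\mapsto x(x^2+r^2)^{-s}$ has the sign of $r^2-d\,x^2$. Hence
for $r=0$ and $r=1$ the terms of the alternating series \eqref{rho} decrease in
modulus, and the first two terms give a lower bound:
\[
\rho(0)\ge1-\frac1{3^d},\qquad
\rho(1)\ge\frac1{2^{(d+1)/2}}-\frac3{10^{(d+1)/2}} .
\]
The first bound plus $2(d-1)$ times the second is exactly $L_d$.
\end{proof}

\end{document}
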